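\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz-cd}
\usepackage{fullpage}

\title{Discretizable simple C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\DDD}{\mathbf D}
\newcommand{\QQQ}{\mathbf Q}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
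\newcommand{\spec}{\operatorname{sp}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\begin{abstract}
Can a simple infinite-dimensional C*-algebra carry a functional calculus for all bounded functions, measurable or not, that is consistent across its commutative subalgebras? Any noncommutative extension of the functor $C(X)\mapsto\ell^\infty(X)$ has to provide such a calculus. Kornell obtained one for all separable C*-algebras by giving up the axiom of choice. With the axiom of choice, the known examples all have finite-dimensional representations.

We construct, in $\mathbf{ZFC}$, a simple separable unital nuclear C*-algebra of infinite dimension that has such a calculus, with values in a factor of type $\mathrm{II}_1$. Any finitely many of its commutative subalgebras generate a residually finite-dimensional C*-algebra; in particular, they never generate the whole algebra. Every separable unital residually finite-dimensional C*-algebra embeds in a simple C*-algebra with these two properties.

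In the other direction, we show that a question of Heunen and Reyes has a negative answer already for separable C*-algebras of type I, and that a calculus which is faithful on functions can exist only in type I. We also solve Kornell's enveloping algebra problem in $\mathbf{ZFC}$: the products of matrix algebras form a solution, and this solution contains every other.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}

The inclusion $C(X)\subseteq\ell^\infty(X)$ is the algebraic form of the passage from a compact Hausdorff space to its set of points. Suppose that it extends to a natural $*$-homomorphism $A\to F(A)$, for some functor $F$ defined on all unital C*-algebras. Then each $*$-homomorphism $\rho\colon C(X)\to A$ can be evaluated on arbitrary bounded functions:
$$
\begin{tikzcd}
C(X) \arrow[hook]{r} \arrow{d}[swap]{\rho} & \ell^\infty(X) \arrow{d}{F(\rho)} \\
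A \arrow{r} & F(A)
\end{tikzcd}
$$
The result is a functional calculus for commuting families of normal elements that is subject to no measurability condition, and that respects every pointwise identity between functions. A C*-algebra on which $A\to F(A)$ is injective can reasonably be said to consist of functions on a noncommutative set.

Kornell \cite{Kornell15} posed the problem in a strong form, asking that $F(A)$ be the enveloping algebra of $A$ in some subcategory of C*-algebras. He solved it for second countable $X$, in a model of set theory where all sets of reals are Lebesgue measurable. In that model, each separable C*-algebra embeds in its enveloping V*-algebra. The theory works best in type I, where the envelope is a direct sum of type I factors indexed by the spectrum.

Heunen and Reyes \cite{HeunenReyes17} keep the axiom of choice, and ask only for the calculus itself, which they call a \emph{compatible discretization}. They construct a universal functor $F$ as above. They show that $A\to F(A)$ is injective when $A$ is residually finite-dimensional, and when $A=\K(\ell^2)+\CC$. They also show that $\B(\ell^2)$ has no nonzero discretization by normal maps into an AW*-algebra. Their question 2.6 asks whether $A\to F(A)$ is always injective, or even faithful, in the sense that the calculus is injective on bounded functions too. This work follows obstructions of Kochen--Specker type to extending the spectrum functor itself \cite{Reyes12, BergHeunen14}.

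In these positive results, the calculus comes from a single representation in which every commutative subalgebra is diagonal, and the algebra has a finite-dimensional quotient. One might guess that a finite-dimensional quotient is necessary, so that the axiom of choice excludes all simple C*-algebras other than the matrix algebras. One might also guess that type I is sufficient. We show that both guesses are wrong.

\subsection*{Results}

We work in $\mathbf{ZFC}$. We call a C*-algebra \emph{discretizable} if it has an injective compatible discretization, or equivalently, if the universal map $A\to F(A)$ of Heunen and Reyes is injective. Our main result is theorem \ref{main}.

\begin{theorem*}
Every nonzero separable unital residually finite-dimensional C*-algebra $B$ embeds unitally in a simple separable infinite-dimensional C*-algebra $A$ with a unique tracial state such that
\begin{enumerate}
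\item any finitely many commutative subalgebras of $A$ generate a residually finite-dimensional C*-algebra, and
\item $A$ has an injective compatible discretization with values in a factor of type $\mathrm{II}_1$.
\end{enumerate}
If $B$ is nuclear, then so is $A$. If $B=\CC$, then $A$ is approximately homogeneous.
\end{theorem*}

Thus, there are simple nuclear C*-algebras of infinite dimension for which the whole of the calculus that Kornell sought is compatible with the axiom of choice. We know of no earlier example of a nonzero compatible discretization of a unital C*-algebra without finite-dimensional representations.

Type I is not sufficient. Theorem \ref{typeI} exhibits a separable approximately finite-dimensional C*-algebra of type I that is not discretizable. The same obstruction shows that a C*-algebra with a \emph{faithful} compatible discretization must be of type I; this is theorem \ref{faithful}. Both parts of the question of Heunen and Reyes are therefore answered in the negative, and the word ``injective'' in the theorem above cannot be replaced by ``faithful''.

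The passage from a calculus to an enveloping algebra is where the axiom of choice is decisive. Theorem \ref{envelope} shows that Kornell's problem, as he states it for all compact Hausdorff spaces, has a largest solution in $\mathbf{ZFC}$. It is the category of products of matrix algebras and normal $*$-homomorphisms, whose opposite is his later category of quantum sets \cite{Kornell20}. In particular, the algebra $A$ above has a nonzero calculus, but its envelope is zero in every solution.

We do not obtain an intrinsic characterization of the discretizable C*-algebras. For instance, we do not know whether a finitely generated simple unital C*-algebra of infinite dimension can be discretizable.

\subsection*{Generation by commutative subalgebras}

Property (1) is of independent interest. The generator problem for C*-algebras asks whether each simple separable unital C*-algebra is singly generated; Thiel and Winter \cite{ThielWinter14} proved that this is so in the $\mathcal Z$-stable case, where $\mathcal Z$ is the Jiang--Su algebra. Our algebra $A$ is not generated by finitely many elements, and not even by finitely many commutative subalgebras. It also receives no nonzero $*$-homomorphism from the cone over $\mathcal Z$, or from the cone over the CAR algebra. This may be compared with the simple C*-algebra of Dadarlat, Hirshberg, Toms, and Winter \cite{DHTW09}, which contains no unital copy of $\mathcal Z$.

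The failure of finite generation is the easier part of the argument, and we claim no priority for it. It would not be enough for our purposes, because a commutative subalgebra may need infinitely many generators, and a bounded function on its spectrum may depend on all of them.

\subsection*{Methods}

The algebra $A$ is an inductive limit in the manner of Goodearl \cite{Goodearl92} and Dadarlat \cite{Dadarlat00}, twisted by line bundles in the manner of Villadsen \cite{Villadsen99}, to whom the use of Euler classes is also due. It has a family of representations, parametrized by an infinite product of projective spaces, on Hilbert spaces that share a finite-dimensional subspace. We look for a parameter at which this subspace is invariant for the given commutative subalgebras. Each subalgebra imposes infinitely many linear equations, which is too many for an Euler class argument. The new step, lemma \ref{square}, replaces all of them by a single quadratic equation in the tensor square of the representation.

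The example of type I comes from a compact Latin square without finite cycles. It was suggested by the Latin squares of high girth in \cite{KSSS23}, and it is used in the way that Sierpi\'nski's decompositions \cite{Sierpinski51} are used to contradict Fubini's theorem. The argument for theorem \ref{envelope} is modeled on the familiar calculation with coalgebras for the Stone--\v Cech adjunction.

\subsection*{Notation and terminology}

C*-algebras, subalgebras, and $*$-homomorphisms are unital unless we say otherwise, and subalgebras are closed and self-adjoint. The letter $X$ denotes a compact Hausdorff space, and $\ell^\infty(X)$ is the C*-algebra of all bounded complex-valued functions on it. For a function $g\colon X\to Y$, we write $g^*f=f\circ g$. The indicator function of a set $S$ is $1_S$.

The algebra of $k\times k$ matrices is $M_k$, and $\Tr$ is the unnormalized trace. Tensor products of C*-algebras are minimal. A C*-algebra is residually finite-dimensional if its finite-dimensional representations separate its elements. In this case, the norms of finitely many elements can be approximated simultaneously in a single finite-dimensional representation. The field with two elements is $\FF$. A dotted arrow in a diagram marks a morphism whose existence is being asserted.

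\section{Quoted theorems}

Apart from textbook operator algebra theory, we use the following results. Only \ref{q:euler} and \ref{q:ultra} are needed for the main theorem.

\begin{remark}[\cite{MilnorStasheff74}, section 14]\label{q:euler}
If a direct sum of finitely many complex line bundles on a compact manifold has a nowhere vanishing continuous section, then the product of their first Chern classes is zero. The first Chern class of a tensor product of line bundles is the sum of their first Chern classes. The integral cohomology ring of $\prod_j\CP^{N_j}$, for a finite set of indices $j$, is $\ZZ[t_j]/(t_j^{N_j+1})$, where $t_j$ is the first Chern class of the tautological line bundle $L_j$ of the $j$-th factor.
\end{remark}

\begin{remark}[\cite{Takesaki79}, section V.5]\label{q:ultra}
The tracial ultraproduct of a family of matrix algebras is a finite factor.
\end{remark}

\begin{remark}[M. Hall \cite{Hall48}]\label{q:hall}
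An indexed family of finite sets has a system of distinct representatives, provided that for each $n$, the union of any $n$ members of the family has at least $n$ elements.
\end{remark}

\begin{remark}[Glimm, Sakai; \cite{Pedersen79}, corollary 6.7.4]\label{q:glimm}
A C*-algebra that is not of type I has a possibly nonunital subalgebra with the CAR algebra as a quotient.
\end{remark}

\begin{remark}[Kirchberg \cite{Kirchberg95}]\label{q:kirchberg}
Every separable exact C*-algebra is a quotient of a possibly nonunital subalgebra of the CAR algebra.
\end{remark}

\begin{remark}[Loring and Pedersen \cite{LoringPedersen98}]\label{q:telescope}
Let $R$ be the closed union of finite-dimensional subalgebras $R_1\subseteq R_2\subseteq\cdots$. The nonunital C*-algebra
$$T=\{f\in C_0((0,\infty],R) : f(t)\in R_n \text{ whenever } t\le n\}$$
is projective. In other words, in the category of not necessarily unital C*-algebras, every $*$-homomorphism from $T$ to a quotient lifts.
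\end{remark}

\section{Basic definitions}

\begin{definition}\label{disc}
A \underline{discretization} of a C*-algebra $A$ consists of a $*$-homomorphism $\phi$ from $A$ to a C*-algebra $M$ and, for each $*$-homomorphism $\rho\colon C(X)\to A$, a $*$-homomorphism $\Phi_\rho\colon\ell^\infty(X)\to M$, such that
\begin{enumerate}
\item $\Phi_\rho$ agrees with $\phi\circ\rho$ on $C(X)$, and
\item $\Phi_{\rho\circ g^*}=\Phi_\rho\circ g^*$ for every continuous map $g\colon X\to Y$ of compact Hausdorff spaces.
\end{enumerate}
It is \underline{injective} if $\phi$ is injective. It is \underline{faithful} if, in addition, $\Phi_\rho$ is injective whenever $\rho$ is. The algebra $A$ is \underline{discretizable} if it has an injective discretization.
\end{definition}

\begin{remark}\label{equiv}
For a commutative subalgebra $C\subseteq A$, we write $\Phi_C$ for $\Phi_\rho$, where $\rho$ is the inverse of the Gelfand transform of $C$. The maps $\Phi_C$ form a compatible C*-discretization in the sense of \cite[definition 2.2]{HeunenReyes17}. Conversely, given such maps, we recover $\Phi_\rho$ by restricting functions to the spectrum of $C=\rho(C(X))$, which is a closed subset of $X$, and then applying $\Phi_C$. By \cite[theorem 2.5]{HeunenReyes17}, $A$ is discretizable iff the universal functorial discretization is injective on $A$.
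\end{remark}

\begin{remark}\label{pull}
A discretization of $A$ can be composed with any $*$-homomorphism out of $M$. It can also be pulled back along any $*$-homomorphism $\theta\colon A'\to A$, by using the maps $\phi\circ\theta$ and $\Phi_{\theta\circ\rho}$.
\end{remark}

\begin{remark}\label{matrix}
Every $*$-homomorphism $\rho\colon C(X)\to M_k$ has the form $f\mapsto\sum_x f(x)p_x$, for a unique finitely supported family of pairwise orthogonal projections $p_x$. The same formula defines a $*$-homomorphism $\bar\rho$ on $\ell^\infty(X)$. The maps $\bar\rho$, with the identity of $M_k$, form a discretization of $M_k$.
\end{remark}

\begin{lemma}\label{commute}
In any discretization, if $b\in A$ commutes with the range of $\rho$, then $\phi(b)$ commutes with the range of $\Phi_\rho$.
\end{lemma}

\begin{proof}
We may assume that $b$ is self-adjoint. There is then a $*$-homomorphism $\rho'\colon C(X\times\spec b)\to A$ that restricts to $\rho$ on the first factor, and to the continuous functional calculus of $b$ on the second. The commutative range of $\Phi_{\rho'}$ contains both $\phi(b)$ and the range of $\Phi_\rho$.
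\end{proof}

\section{Small subalgebras}

\begin{definition}
A subalgebra of a C*-algebra is \underline{small} if it is generated by finitely many commutative subalgebras.
\end{definition}

\begin{remark}
Commutative subalgebras are small, and so are finitely generated subalgebras, as we see by taking real and imaginary parts. Any two small subalgebras lie in a third.
\end{remark}

\begin{proposition}\label{local}
If every small subalgebra of $A$ is residually finite-dimensional, then $A$ is discretizable. If $A$ is also simple and infinite-dimensional, then it has an injective discretization with values in a factor of type $\mathrm{II}_1$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the set of triples $\lambda=(D,S,n)$, where $D\subseteq A$ is small, $S\subseteq D$ is finite, and $n$ is a positive integer. It is directed by inclusion in the first two coordinates and by the usual order in the third. For each $\lambda$, choose a representation $\pi_\lambda\colon D\to M_{k(\lambda)}$ such that $\|\pi_\lambda(a)\|\ge\|a\|-1/n$ for all $a\in S$. Let $\U$ be an ultrafilter on $\Lambda$ that contains every tail, and let $M$ be the quotient of $\prod_\lambda M_{k(\lambda)}$ by the families whose norms tend to zero along $\U$.

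In the notation of \ref{matrix}, we define
$$\phi(a)=[\pi_\lambda(a) : \lambda\in\Lambda],\qquad \Phi_\rho(f)=[\,\overline{\pi_\lambda\circ\rho}\,(f) : \lambda\in\Lambda].$$
These formulas make sense, because $a$ and $\rho(C(X))$ lie in $D$ for all $\lambda$ in some tail. Each instance of an identity that is required of a discretization involves finitely many elements $a$ and finitely many maps $\rho$. By \ref{matrix}, it holds on a tail, and so it holds in $M$. The choice of $\pi_\lambda$ makes $\phi$ isometric.

For the second claim, we compose with the quotient map from $M$ onto the tracial ultraproduct of the algebras $M_{k(\lambda)}$, which is a finite factor by \ref{q:ultra}. The composite is still injective on $A$, because it is unital and $A$ is simple. The factor is therefore infinite-dimensional.
\end{proof}

\begin{remark}\label{covariant}
The discretization just constructed is covariant: $\Phi_{u\rho(\cdot)u^*}=\phi(u)\Phi_\rho(\cdot)\phi(u)^*$ for each unitary $u\in A$. Indeed, this identity holds in matrix algebras, and $u$ lies in a small subalgebra.
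\end{remark}

\section{Invariant subspaces}

\begin{remark}
A finite-rank projection $P$ commutes with self-adjoint operators $a_1,a_2,\ldots$ iff all the corners $(1-P)a_lP$ vanish. If the operators commute with each other, then it is enough for one operator on the tensor square to vanish.
\end{remark}

\begin{lemma}\label{square}
Let $P$ be a finite-rank projection on a Hilbert space $H$. Let $a_1,a_2,\ldots$ be commuting self-adjoint operators on $H$ with $\sum_l\|a_l\|^2<\infty$, and let $b_l=(1-P)a_lP$. If $\sum_l b_l\otimes b_l=0$ on $H\otimes H$, then $b_l=0$ for all $l$.
\end{lemma}

\begin{proof}
For all $l$ and $l'$, we have
$$\Tr(b_l^*b_{l'})=\Tr(Pa_la_{l'}P)-\Tr\big((Pa_lP)(Pa_{l'}P)\big).$$
The first term is real because $a_la_{l'}$ is self-adjoint. The second is real because it is the trace of a product of two self-adjoint operators. The series $\sum_l b_l\otimes b_l$ converges absolutely in the Hilbert--Schmidt norm, since $\|b_l\otimes b_l\|_2\le\Tr(P)\|a_l\|^2$. Therefore
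$$0=\Big\|\sum_l b_l\otimes b_l\Big\|_2^2=\sum_{l,l'}\Tr(b_l^*b_{l'})^2\ge\sum_l\Tr(b_l^*b_l)^2.\qedhere$$
\end{proof}

\begin{definition}
A \underline{monomial} on a finite product $\prod_j\CP^{N_j}$, indexed by integers, is a line bundle $\bigotimes_jL_j^{\otimes\alpha_j}$ whose exponents $\alpha_j$ are nonnegative and not all zero. Its \underline{level} is the largest $j$ such that $\alpha_j>0$.
\end{definition}

\begin{lemma}\label{zero}
Let $G$ be a finite direct sum of monomials, of which at most $N_j$ have level $j$, for each $j$. Then every continuous section of $G$ has a zero.
\end{lemma}

\begin{proof}
The product of the first Chern classes of the summands is represented by a product of linear forms $\sum_j\alpha_jt_j$, so by a polynomial with nonnegative coefficients. Selecting from each form the term of largest index, we see that $\prod_jt_j^{\nu_j}$ has a positive coefficient, where $\nu_j$ is the number of summands of level $j$. Since $\nu_j\le N_j$ for all $j$, the polynomial is nonzero in $\ZZ[t_j]/(t_j^{N_j+1})$. We now apply \ref{q:euler}.
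\end{proof}

\section{A simple C*-algebra}\label{sec:simple}

\begin{remark}\label{construction}
Let $B$ be a nonzero separable residually finite-dimensional C*-algebra. We define separable residually finite-dimensional C*-algebras $B=A_0\subseteq A_1\subseteq\cdots$ by recursion, fixing a dense sequence in each as it is constructed.

Given $A_0\subseteq\cdots\subseteq A_j$, we choose a representation $\sigma_j\colon A_j\to M_{k_j}$, with $k_j>j$, such that $\|\sigma_j(a)\|\ge\|a\|-2^{-j}$ whenever $a$ is among the first $j$ terms of one of the dense sequences fixed so far. We set
$$d_j=(1+k_0)(1+k_1)\cdots(1+k_j),\qquad N_j=(j+1)\,d_j^{\,6},\qquad Y_j=\CP^{N_j}.$$
Let $E_j$ be the Hermitian vector bundle $\CC\oplus(\CC^{k_j}\otimes L_j)$ on $Y_j$, and let $\Gamma_j$ be the C*-algebra of continuous sections of $\End(E_j)$. Let $q_j\in\Gamma_j$ be the projection onto the first summand. Let $\iota_j\colon M_{k_j}\to\Gamma_j$ be the nonunital $*$-homomorphism $m\mapsto0\oplus(m\otimes1)$, so that $\iota_j(1)=1-q_j$.

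The algebra $A_{j+1}=A_j\otimes\Gamma_j$ is separable and residually finite-dimensional. We identify $A_j$ with a subalgebra of $A_{j+1}$ by means of the injective unital $*$-homomorphism
\begin{equation}\label{connect}
a\longmapsto a\otimes q_j+1\otimes\iota_j(\sigma_j(a)).
\end{equation}
Let $A$ be the inductive limit. Our choice of the representations $\sigma_j$ ensures that
\begin{equation}\label{norming}
\lim_{j\to\infty}\|\sigma_j(a)\|=\|a\|\qquad\text{for all }a\in\textstyle\bigcup_iA_i.
\end{equation}
\end{remark}

\begin{lemma}\label{simple}
The C*-algebra $A$ is simple, separable, and infinite-dimensional, and it has a unique tracial state.
\end{lemma}

\begin{proof}
It is separable by construction, and it contains a copy of the infinite-dimensional algebra $\Gamma_0$. A nonzero closed ideal $I$ contains a nonzero element $a$ of some $A_i$. By \eqref{norming}, $\sigma_j(a)\ne0$ for some $j\ge i$. Multiplying \eqref{connect} by $1\otimes(1-q_j)$, we find that $I$ contains $1\otimes\iota_j(\sigma_j(a))$. Since $M_{k_j}$ is simple, $I$ contains $1\otimes(1-q_j)$. The projection $1-q_j$ is nonzero in each fiber, so it is full in $\Gamma_j$. Hence, $1\in I$.

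Each $A_j$ has a tracial state, so $A$ has one by compactness. Each tracial positive functional on $\Gamma_j$ is an integral of the fiber traces. Thus, every tracial state $\tau$ on $A$ satisfies
$$\tau(a)=\frac{\tau(a\otimes1)+\Tr(\sigma_j(a))}{1+k_j}\qquad\text{for }a\in A_j,$$
where $a\otimes1\in A_j\otimes\Gamma_j$. Two tracial states therefore differ by at most $2\|a\|/(1+k_j)$ at $a\in A_j$. Letting $j\to\infty$, we conclude that they are equal.
\end{proof}

\begin{remark}\label{family}
Fix $i$, and let $Y$ be the compact space $\prod_{j\ge i}Y_j$. We regard $E_j$ and $L_j$, for $j\ge i$, as bundles on $Y$. We define Hermitian vector bundles $H_j$ on $Y$, and representations $\pi_{j,y}$ of $A_j$ on their fibers $H_j(y)$, by
$$H_i=\CC^{k_i},\qquad\pi_{i,y}=\sigma_i,\qquad H_{j+1}=H_j\otimes E_j,\qquad\pi_{j+1,y}=\pi_{j,y}\otimes\ev_{y_j}.$$
For each $a\in A_j$, the section $y\mapsto\pi_{j,y}(a)$ of $\End(H_j)$ is continuous. The decomposition of $E_j$ yields
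\begin{equation}\label{split}
H_{j+1}=H_j\oplus(H_j\otimes\CC^{k_j}\otimes L_j).
\end{equation}
By \eqref{connect}, the operator $\pi_{j+1,y}(a)$, for $a\in A_j$, leaves the first summand invariant and acts on it as $\pi_{j,y}(a)$. These representations therefore combine into a representation $\pi_y$ of $A$ on the completion $H(y)$ of $\bigcup_jH_j(y)$.

Let $P_m$ denote the projection of $H(y)$ onto $H_m(y)$. For each $a\in A$ and each $m\ge i$, the section $y\mapsto P_m\pi_y(a)P_m$ of $\End(H_m)$ is continuous. This is clear when $a$ lies in some $A_j$, and the general case follows by uniform approximation. Furthermore, $P_i\pi_y(a)P_i=\sigma_i(a)$ for all $a\in A_i$ and all $y\in Y$.
\end{remark}

\begin{proposition}\label{extend}
Let $C_1,\ldots,C_r$ be commutative subalgebras of $A$, let $D$ be the subalgebra that they generate, and let $i\ge r$. Then $\sigma_i$ extends to a unital completely positive map $\theta\colon A\to M_{k_i}$ whose restriction to $D$ is a $*$-homomorphism:
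$$
\begin{tikzcd}
A_i \arrow[hook]{r} \arrow{rd}[swap]{\sigma_i} & A \arrow[dotted]{d}{\theta} & D \arrow[hook]{l} \arrow[dotted]{ld} \\
& M_{k_i} &
\end{tikzcd}
$$
\end{proposition}

\begin{proof}
We use the notation of \ref{family}. It is sufficient to find a point $y\in Y$ at which $P_i$ commutes with $\pi_y(C_s)$ for each $s\le r$, for then we may take $\theta(a)=P_i\pi_y(a)P_i$.

Each $C_s$ is separable, so it is generated by self-adjoint elements $a_{s,1},a_{s,2},\ldots$ with $\|a_{s,l}\|\le2^{-l}$. We write
$$b_{s,l}(y)=(1-P_i)\pi_y(a_{s,l})P_i,\qquad\beta_s(y)=\sum_lb_{s,l}(y)\otimes b_{s,l}(y).$$
For $m>i$, let $F_m$ be the orthogonal complement of $H_i$ in $H_m$. The operators $(P_m\otimes P_m)\beta_s(y)$, for $s=1,\ldots,r$, together define a section of the vector bundle
$$G_m=\Hom(H_i\otimes H_i,\,F_m\otimes F_m)^{\oplus r}.$$
This section is continuous, by \ref{family} and the uniform convergence of the series. Let $Z_m\subseteq Y$ be its zero set. The sets $Z_m$ are closed, and $Z_{m+1}\subseteq Z_m$.

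We claim that $Z_m$ is nonempty. Fix the coordinates $y_j$ with $j\ge m$ arbitrarily, and restrict $G_m$ to the resulting copy of $Y_i\times\cdots\times Y_{m-1}$. By \eqref{split}, $F_m$ is a direct sum of monomials. Those of level at most $j$ span $F_{j+1}$, so their number is at most the rank of $H_{j+1}$, which is at most $k_id_j$. The tensor product of two monomials is a monomial, and its level is the larger of their levels. Because $H_i$ is trivial, $G_m$ is a direct sum of $rk_i^2$ copies of $F_m\otimes F_m$. Thus, $G_m$ is a direct sum of monomials, and for $i\le j<m$, the number of those of level $j$ is at most
$$r\,k_i^2\,(k_id_j)^2\le r\,d_j^{\,6}\le N_j.$$
Here, we have used that $k_i\le d_j$ and $r\le i\le j$. The claim follows from lemma \ref{zero}.

By compactness, there is a point $y\in\bigcap_mZ_m$. The projections $P_m\otimes P_m$ converge strongly to the identity of $H(y)\otimes H(y)$, so $\beta_s(y)=0$ for each $s$. Lemma \ref{square}, applied to the commuting operators $\pi_y(a_{s,1}),\pi_y(a_{s,2}),\ldots$, now shows that $b_{s,l}(y)=0$ for all $l$. Hence, $P_i$ commutes with $\pi_y(C_s)$.
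\end{proof}

\begin{theorem}\label{main}
Let $B$ be a nonzero separable residually finite-dimensional C*-algebra. The C*-algebra $A\supseteq B$ of \ref{construction} is simple, separable, and infinite-dimensional, and it has a unique tracial state. Every small subalgebra of $A$ is residually finite-dimensional, and $A$ has an injective discretization with values in a factor of type $\mathrm{II}_1$. If $B$ is nuclear, then $A$ is nuclear, and if $B=\CC$, then $A$ is approximately homogeneous.
\end{theorem}

\begin{proof}
The first assertion is lemma \ref{simple}. Let $D$ be generated by $r$ commutative subalgebras, let $a\in D$, and let $\epsilon>0$. Choose $a'\in\bigcup_jA_j$ with $\|a-a'\|<\epsilon$. By \eqref{norming}, there is an $i\ge r$ such that $a'\in A_i$ and $\|\sigma_i(a')\|>\|a'\|-\epsilon$. The map $\theta$ of proposition \ref{extend} is contractive, so
$$\|\theta(a)\|\ge\|\sigma_i(a')\|-\epsilon\ge\|a\|-3\epsilon.$$
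Since $\theta$ restricts to a finite-dimensional representation of $D$, we conclude that $D$ is residually finite-dimensional. Proposition \ref{local} now provides the discretization. The last assertions hold because $A_j=B\otimes\Gamma_0\otimes\cdots\otimes\Gamma_{j-1}$, and each $\Gamma_j$ is homogeneous.
\end{proof}

\begin{corollary}\label{generators}
The simple C*-algebra $A$ is not generated by finitely many commutative subalgebras. If $S$ is a simple infinite-dimensional C*-algebra that is so generated, then every not necessarily unital $*$-homomorphism $C_0((0,1])\otimes S\to A$ is zero.
\end{corollary}

\begin{proof}
Neither $A$ nor $C_0((0,1])\otimes S$ has a nonzero finite-dimensional representation. If $S$ is generated by commutative subalgebras $C_1,\ldots,C_r$, then its cone is generated by the commutative algebras $C_0((0,1])\otimes C_s$. The image of the cone therefore lies in a small subalgebra of $A$, and so it is residually finite-dimensional.
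\end{proof}

\begin{remark}
The corollary applies to the CAR algebra, which is generated by two commuting families of Pauli matrices. It also applies to $\mathcal Z$, which is singly generated \cite{ThielWinter14}.
\end{remark}

\begin{remark}
Let $\tau$ be the tracial state of $A$. Composing the maps $\Phi_\rho$ with the trace of the factor, we extend each spectral measure $\tau\circ\rho$, viewed as a functional on $C(X)$, to a finitely additive measure on all subsets of $X$. These extensions commute with pushforward along continuous maps, and by \ref{covariant}, they are invariant under unitary conjugation. In this sense, no Banach--Tarski paradox takes place inside $A$.
\end{remark}

\section{A compact Latin square}

\begin{remark}\label{latin}
We define finite sets $Q_n$, each with a binary operation $*$. The set $Q_0$ is a singleton. Given $Q_n$, let $W_n$ be the vector space over $\FF$ with basis $(\delta_t : t\in Q_n\times Q_n)$, let $Q_{n+1}=Q_n\times W_n$, and let
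$$(x,a)*(y,b)=(x*y,\;a+b+\delta_{(x,y)}).$$
By induction, any two of $x$, $y$, and $x*y$ can be prescribed arbitrarily in $Q_n$, and they determine the third.

The inverse limit $Q=\prod_nW_n$ is a Cantor space with a continuous operation $*$. Let $\nu$ be the product of the uniform probability measures. For the rest of this section and the next, $X=Q\times Q$, and $x_1,x_2,x_3\colon X\to Q$ are the maps that take $(x,y)$ to $x$, $y$, and $x*y$. For $i\ne j$, the map $(x_i,x_j)\colon X\to Q\times Q$ is an inverse limit of permutations of the sets $Q_n\times Q_n$. It is therefore a homeomorphism that preserves $\nu\times\nu$.
\end{remark}

\begin{lemma}\label{partition}
There is a partition $X=S_1\cup S_2\cup S_3$ such that $x_j$ is injective on $S_j$, for each $j$.
\end{lemma}

\begin{proof}
For $t\in X$, let $\Delta(t)=\{(j,x_j(t)) : j=1,2,3\}$. We claim that the indicator functions of these sets are linearly independent over $\FF$. Otherwise, there is a nonempty finite set $J\subseteq X$ on which each $x_j$ takes each of its values an even number of times. Choose $n$ so that the images $t_n\in Q_n\times Q_n$ of the points $t\in J$ are distinct. Writing $w\colon Q\to W_n$ for the coordinate map, we have
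$$w(x_1(t))+w(x_2(t))+w(x_3(t))=\delta_{t_n}.$$
The sum of the left side over $t\in J$ is zero, and the sum of the right side is not. This proves the claim.

It follows that $\bigcup_{t\in J}\Delta(t)$ has at least $|J|$ elements, for each finite set $J\subseteq X$. By \ref{q:hall}, there is an injection $t\mapsto(j(t),x_{j(t)}(t))$ on $X$. We set $S_j=\{t : j(t)=j\}$.
\end{proof}

\begin{lemma}\label{nomeasure}
There is no finitely additive probability measure $m$, defined on all subsets of $X$, such that
$$m(x_i\in U,\;x_j\in V)=\nu(U)\,m(x_j\in V)$$
for all $i\ne j$, all clopen sets $U\subseteq Q$, and all sets $V\subseteq Q$.
\end{lemma}

\begin{proof}
Suppose that $m$ is such a measure. Fix $i\ne j$ and $n$, and let $U$ range over the fibers of the map $Q\to Q_n$. The sets $V_U=x_j(S_j\cap x_i^{-1}(U))$ are pairwise disjoint, because $x_j$ is injective on $S_j$. Hence,
$$m(S_j)\le\sum_Um(x_i\in U,\;x_j\in V_U)=\frac1{|Q_n|}\sum_Um(x_j\in V_U)\le\frac1{|Q_n|}.$$
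Since $n$ is arbitrary, $m(S_1)=m(S_2)=m(S_3)=0$, which is absurd.
\end{proof}

\section{C*-algebras of type I}

\begin{definition}\label{R}
Let $C(X)$ act on $L^2(X,\nu\times\nu)$ by multiplication. Let $e_j$ be the projection onto the functions of $x_j$, and let $p$ be the projection onto the constants. We define $R$ to be the C*-algebra generated by $C(X)$, $e_1$, $e_2$, and $e_3$.
\end{definition}

\begin{remark}\label{relations}
The projection $e_j$ commutes with $x_j^*g$ for each $g\in C(Q)$. For $i\ne j$, the independence of $x_i$ and $x_j$ gives
$$e_ie_j=p,\qquad p\,(x_i^*g)\,e_j=\nu(g)\,p,\qquad e_j\,(x_i^*g)\,e_j=\nu(g)\,e_j,$$
where $\nu(g)=\int g\,d\nu$.
\end{remark}

\begin{lemma}\label{AF}
The C*-algebra $R$ is approximately finite-dimensional and of type I.
\end{lemma}

\begin{proof}
Let $K_n\subseteq C(X)$ consist of the functions that factor through $Q_n\times Q_n$. For any $i\ne j$, it is spanned by the products $(x_i^*g)(x_j^*g')$ in which $g$ and $g'$ factor through $Q_n$. By \ref{relations}, we obtain
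$$e_jK_ne_j\subseteq(K_n\cap x_j^*C(Q))\,e_j,\qquad e_iK_ne_j\subseteq\operatorname{span}K_npK_n.$$
Since $p\le e_j$, it follows that the span $R_n$ of $K_n$, $K_npK_n$, and the three sets $K_ne_jK_n$ is a finite-dimensional subalgebra. These subalgebras increase, and their union is dense in $R$.

The ideal generated by $p$ consists of the compact operators. Modulo this ideal, each corner $e_jRe_j$ is a quotient of $(x_j^*C(Q))\,e_j$, so the projections $e_j$ are abelian, and they generate an ideal of type I. The remaining quotient is commutative.
\end{proof}

\begin{lemma}\label{kill}
Let $\psi\colon R\to M$ and $\Psi\colon\ell^\infty(X)\to M$ be $*$-homomorphisms that agree on $C(X)$. If $\psi(e_j)$ commutes with $\Psi(x_j^*g)$ for each $j$ and each $g\in\ell^\infty(Q)$, then $\psi(p)=0$.
\end{lemma}

\begin{proof}
Otherwise, there is a state $\omega$ on $M$ with $\omega(\psi(p))=1$, and then $\omega(c)=\omega(\psi(p)\,c\,\psi(p))$ for all $c\in M$. Let $i\ne j$, let $U\subseteq Q$ be clopen, and let $V\subseteq Q$ be arbitrary. Using $p=e_jp$, the commutation hypothesis, and \ref{relations}, we compute that
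\begin{align*}
\psi(p)\,\Psi(x_i^*1_U)\,\Psi(x_j^*1_V)\,\psi(p)
&=\psi\big(p\,(x_i^*1_U)\,e_j\big)\,\Psi(x_j^*1_V)\,\psi(p)\\
&=\nu(U)\,\psi(p)\,\Psi(x_j^*1_V)\,\psi(p).
\end{align*}
Thus, the measure $m(S)=\omega(\Psi(1_S))$ contradicts lemma \ref{nomeasure}.
\end{proof}

\begin{theorem}\label{typeI}
Every discretization of the separable type I C*-algebra $R$ annihilates the compact operators. In particular, $R$ is not discretizable.
\end{theorem}

\begin{proof}
Let $\rho\colon C(X)\to R$ be the inclusion. By lemma \ref{commute}, $\phi(e_j)$ commutes with the range of $\Phi_{\rho\circ x_j^*}=\Phi_\rho\circ x_j^*$. Lemma \ref{kill} now shows that $\phi(p)=0$.
\end{proof}

\begin{theorem}\label{faithful}
A C*-algebra that has a faithful discretization is of type I.
\end{theorem}

\begin{proof}
Suppose that $A$ is a C*-algebra that is not of type I, and fix a discretization of $A$. By \ref{q:glimm} and \ref{q:kirchberg}, there is a possibly nonunital subalgebra $A'\subseteq A$ with a surjective $*$-homomorphism $\kappa\colon A'\to R$. Let $T$ be the algebra of \ref{q:telescope}, formed from the subalgebras $R_n$ in the proof of lemma \ref{AF}. By projectivity, evaluation at infinity lifts:
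$$
\begin{tikzcd}
& A' \arrow[two heads]{d}{\kappa} \\
T \arrow{r}[swap]{\ev_\infty} \arrow[dotted]{ru}{\theta} & R
\end{tikzcd}
$$
We extend $\theta$ to a unital $*$-homomorphism $T^+\to A$, where $T^+=T+\CC\subseteq C([0,\infty],R)$. Let $(\phi,\Phi)$ be the pullback of the discretization to $T^+$, as in \ref{pull}, with values in $M$.

The scalar functions $C([0,\infty])$ are central in $T^+$. Let $z\in M$ be the projection that the discretization assigns to the function $1_{\{\infty\}}$ on $[0,\infty]$. By lemma \ref{commute}, $z$ commutes with $\phi(T^+)$. Each $f\in T^+$ with $f(\infty)=0$ is a limit of products $gf$, with $g$ a scalar function that vanishes at infinity, so $z\phi(f)=0$. Thus, $\psi(f(\infty))=z\phi(f)$ defines a $*$-homomorphism $\psi\colon R\to zMz$.

Let $C\subseteq T^+$ consist of the functions with values in $C(X)$, and let $C_j\subseteq C$ consist of those with values in $x_j^*C(Q)$. Evaluation at infinity maps these commutative algebras onto $C(X)$ and $x_j^*C(Q)$. By the approximation just used, it identifies $X$ and $Q$ with the parts of the spectra of $C$ and $C_j$ that lie over $\infty$. The map of spectra induced by $C_j\subseteq C$ restricts to $x_j$ on these parts.

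For $f\in\ell^\infty(X)$, let $\Psi(f)$ be the value of $\Phi_C$ at the extension of $f$ by zero. Then $\Psi$ is a $*$-homomorphism into $zMz$, and it agrees with $\psi$ on $C(X)$. For $g\in\ell^\infty(Q)$, the element $\Psi(x_j^*g)$ is the value of $\Phi_{C_j}$ at the extension of $g$ by zero. Let $h(t)=t/(1+t)$. The element $he_j\in T$ commutes with $C_j$, so by lemma \ref{commute}, $\psi(e_j)=z\phi(he_j)$ commutes with $\Psi(x_j^*g)$. Lemma \ref{kill} now gives $z\phi(a)=\psi(p)=0$, where $a=hp\in T$.

Let $z'\in M$ be the projection that the discretization assigns to the function $1_{\{1\}}$ on $\spec(a)$. The elements $a$ and $h$ commute, and $0\le a\le h\le1$. On their joint spectrum, the equation $a=1$ therefore implies $h=1$, that is, $t=\infty$. Hence, $z'=z'z\phi(a)=0$. However, $1$ lies in the spectrum of $\theta(a)$, because $\kappa(\theta(a))=p\neq 0$. By condition (2) of definition \ref{disc}, $z'$ is the element that the original discretization assigns to the indicator function of this point of $\spec(\theta(a))$. So that discretization is not faithful.
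\end{proof}

\begin{remark}
If every irreducible representation of a C*-algebra is finite-dimensional, then it has a faithful discretization. Indeed, we take the product of the discretizations of \ref{matrix} over its irreducible representations, and recall that each character of a commutative subalgebra extends to a pure state. This is the argument of \cite[theorem 3.5]{HeunenReyes17}. Thus, the unital C*-algebras with a faithful discretization lie between the liminary ones and those of type I. Both inclusions are proper, by \cite[example 3.7]{HeunenReyes17} and theorem \ref{typeI}.
\end{remark}

\section{Enveloping algebras}

\begin{definition}
Let $\DDD$ be a subcategory of the category of C*-algebras. A $*$-homomorphism from $A$ to an object of $\DDD$ is an \underline{envelope} if each $*$-homomorphism from $A$ to an object of $\DDD$ factors through it by a unique morphism of $\DDD$.
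\end{definition}

\begin{remark}\label{standing}
The problem of \cite{Kornell15} is to find a subcategory $\DDD$ in which every C*-algebra has an envelope, and in which $C(X)\hookrightarrow\ell^\infty(X)$ is an envelope for every compact Hausdorff space $X$. In the next two lemmas, we assume only the second condition. For an object $E$ of $\DDD$ and a $*$-homomorphism $\rho\colon C(X)\to E$, we write $\hat\rho\colon\ell^\infty(X)\to E$ for the unique extension in $\DDD$.

Let $X'$ be the spectrum of $\ell^\infty(X)$. We identify $C(X')$ with $\ell^\infty(X)$, and the points of $X$ with the isolated points of $X'$.
\end{remark}

\begin{lemma}\label{natural}
The restriction map $\mathrm{res}\colon\ell^\infty(X')\to\ell^\infty(X)$ is a morphism of $\DDD$. So is $g^*\colon\ell^\infty(X)\to\ell^\infty(Y)$, for each continuous map $g\colon Y\to X$ of compact Hausdorff spaces.
\end{lemma}

\begin{proof}
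For $x\in X$, the function $1_{\{x\}}$ is continuous on $X'$, and $f1_{\{x\}}=f(x)1_{\{x\}}$ for all $f\in\ell^\infty(X')$. It follows that $\mathrm{res}$ is the only $*$-homomorphism extending the identification $C(X')\to\ell^\infty(X)$. Likewise, evaluation at $x$ is the only character of $\ell^\infty(X')$ extending evaluation at $x$ on $C(X')$. Both maps are therefore in $\DDD$.

Let $\eta\colon\ell^\infty(X)\to\ell^\infty(X')$ be the extension in $\DDD$ of the inclusion $C(X)\subseteq C(X')\subseteq\ell^\infty(X')$. By uniqueness, $\mathrm{res}\circ\eta$ is the identity. Thus, evaluation at $x$ on $\ell^\infty(X)$ is the composite of $\eta$ with evaluation at $x$ on $\ell^\infty(X')$, and so it is in $\DDD$.

Finally, let $\gamma\colon\ell^\infty(X)\to\ell^\infty(Y)$ be the extension in $\DDD$ of $g^*|_{C(X)}$. For each $y\in Y$, the morphisms $\ev_y\circ\gamma$ and $\ev_{g(y)}$ of $\DDD$ agree on $C(X)$, so they are equal. Hence, $\gamma=g^*$.
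\end{proof}

\begin{lemma}\label{masa}
Let $\rho\colon C(X)\to E$ be an isomorphism onto a maximal commutative subalgebra of an object $E$ of $\DDD$. Then $\hat\rho=\rho\circ\epsilon$ for a $*$-homomorphism $\epsilon\colon\ell^\infty(X)\to C(X)$. There is a set $S\subseteq X$ such that $\epsilon(1_S)=1$, and $\epsilon(f)|_S=f|_S$ for all $f\in\ell^\infty(X)$. Restriction to $S$ is an isomorphism $C(X)\cong\ell^\infty(S)$.
\end{lemma}

\begin{proof}
The range of $\hat\rho$ is commutative and contains the range of $\rho$, so the two are equal. This yields $\epsilon$, which is the identity on $C(X)$. As a map $C(X')\to C(X)$, it is induced by a continuous map $s\colon X\to X'$. By lemma \ref{natural}, both $\hat\rho\circ\mathrm{res}$ and $\hat\rho\circ s^*$ are morphisms $\ell^\infty(X')\to E$ of $\DDD$. They agree on $C(X')$, so they are equal. Applying them to the indicator function of $X\subseteq X'$, we find that $\epsilon(1_S)=1$, where $S=s^{-1}(X)$.

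If $x\in S$, then $f(x)=\epsilon(f)(x)=f(s(x))$ for all $f\in C(X)$, so $s(x)=x$. Hence, $\epsilon(f)|_S=f|_S$ for all bounded $f$, and restriction maps $C(X)$ onto $\ell^\infty(S)$. It is injective, because $f=\epsilon(f1_S)$ for all continuous $f$.
\end{proof}

\begin{theorem}\label{envelope}
Let $\QQQ$ be the category of C*-algebras isomorphic to products of matrix algebras, and normal $*$-homomorphisms. Then $\QQQ$ solves the problem in \ref{standing}, and every solution is a subcategory of $\QQQ$. In particular, in every solution, the envelope of a C*-algebra without finite-dimensional representations is zero.
\end{theorem}

\begin{proof}
The first assertion is known; compare \cite[section 3]{HeunenReyes17}. The envelope of $A$ in $\QQQ$ is $\prod_\pi\pi(A)$, where $\pi$ ranges over representatives of the finite-dimensional irreducible representations. Indeed, the image of $A$ is ultraweakly dense in this product, and each finite-dimensional representation of $A$ is a finite direct sum of irreducible ones. For $A=C(X)$, the product is $\ell^\infty(X)$.

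Now let $E$ be an object of any solution $\DDD$. By lemma \ref{masa}, each maximal commutative subalgebra $C\subseteq E$ is isomorphic to some $\ell^\infty(S)$. If $e$ is a minimal projection of $C$, then $eEe$ commutes with $C$, so $eEe=\CC e$. The projections with this last property generate an ideal of the form $\bigoplus_i\K(H_i)$. This ideal is essential, because each positive element of $E$ lies in a maximal commutative subalgebra. Thus, we may assume that
$$\textstyle\bigoplus_i\K(H_i)\subseteq E\subseteq\prod_i\B(H_i).$$

Choose an orthonormal basis in each $H_i$, and extend the resulting rank-one projections to a maximal commutative subalgebra $C\subseteq E$. It consists of diagonal operators, and these rank-one projections are its minimal projections. Since $C$ is isomorphic to some $\ell^\infty(S)$, it contains all the bounded diagonal operators. As the bases are arbitrary, $E$ contains every projection of $\prod_i\B(H_i)$, so it is equal to this product. Each $H_i$ is finite-dimensional, for otherwise $E$ would have a maximal commutative subalgebra that is not atomic.

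It remains to show that each morphism $\theta\colon E\to E_1$ of $\DDD$ is normal. Let $C\subseteq E$ and $C_1\subseteq E_1$ be maximal commutative subalgebras with $\theta(C)\subseteq C_1$. Let $\rho,X,S$ and $\rho_1,X_1,S_1$ be the corresponding data of lemma \ref{masa}. Then $\theta\circ\rho=\rho_1\circ g^*$ for a continuous map $g\colon X_1\to X$. By lemma \ref{natural} and uniqueness, $\theta\circ\hat\rho=\hat\rho_1\circ g^*$. Evaluating at $1_S$, we find that $g(S_1)\subseteq S$. Thus, the restriction $\theta\colon C\to C_1$ is composition with a function $S_1\to S$, and it is normal. Each orthogonal family of projections of $E$ lies in some such $C$, so $\theta$ is completely additive, and therefore normal.
\end{proof}

\end{document}
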